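# Cluster-size decay in spatial random graphs with arbitrary monotone kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider random graphs on a marked Poisson process in $\mathbb R^d$, $d\ge2$, whose connection probability is any function that decreases with the distance and increases with the marks. Jorritsma, Komjáthy and Mitsche conjectured that, throughout the supercritical phase, one exponent governs the decay of finite clusters, the second-largest component and the lower tail of the giant. We disprove this conjecture and find the statement that replaces it. There is a second threshold $\beta_{\rm tr}\ge\beta_c$, above which
$$\mathbb P(k<|\mathcal C(0)|<\infty)=\exp\big(-\Theta(\Phi(k))\big)$$
for an explicit function $\Phi$. Besides the conjectured boundary term, $\Phi$ contains a term that counts distant hubs, and this term can dominate. We also determine the other two rates. The threshold is sharp: between $\beta_c$ and $\beta_{\rm tr}$ the law of large numbers for the giant always fails. In an example with finite mean degree, finite clusters in this range have a polynomial tail.

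## 1. Introduction

In supercritical Bernoulli percolation on $\mathbb Z^d$, the origin lies in a finite cluster of more than $k$ vertices with probability $\exp(-\Theta(k^{(d-1)/d}))$ [7, 13]. The rate is the surface area of a box of volume $k$. Surface area also governs the lower tail of the giant [19].

Jorritsma, Komjáthy and Mitsche [10] asked what replaces surface area in a graph with hubs and long edges. In their *kernel-based spatial random graphs* (KSRGs), vertices carry iid marks $w_v$, and $v,v'$ are adjacent with probability $p\,\varrho(\beta\kappa(w_v,w_{v'})/|x_v-x_{v'}|^d)$. Let $\Lambda_k$ be the centred cube of volume $k$. Write $v\searrow\Lambda_k^c$ if $v$ has a *downward* edge, that is, an edge to a vertex of no larger mark, ending outside $\Lambda_k$. They define
$$\zeta_\star=\lim_{k\to\infty}\frac{\log\mathbb E|\{v\in\Lambda_k:v\searrow\Lambda_k^c\}|}{\log k}.$$
Let $\mathcal C_n^{(i)}$ be the $i$th largest component of the graph in $\Lambda_n$. Their conjecture is that every supercritical KSRG with $\zeta_\star>0$ satisfies:

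- **(C1)** $-\log\mathbb P^0(k<|\mathcal C(0)|<\infty)=k^{\zeta_\star+o(1)}$;
- **(C2)** $|\mathcal C_n^{(2)}|=(\log n)^{1/\zeta_\star+o(1)}$ with high probability;
- **(C3)** $-\log\mathbb P(|\mathcal C_n^{(1)}|<\rho n)=n^{\zeta_\star+o(1)}$ for every positive $\rho$ below the density of the infinite cluster.

They proved it for a family of power-law kernels, in a parameter region where $\zeta_\star>(d-1)/d$ [10, 11]. Our goal is to

> *determine these three rates for every monotone kernel, every profile and every mark distribution.*

*Results for a special case.* The conjecture fails for two different reasons, and one family of kernels exhibits both.

**Theorem 1.1 (Counterexamples).** *Let $d\ge2$. Give the points of a Poisson process of intensity $\beta$ marks with $\mathbb P(W\ge w)=1/w$, and join two of them when*
$$|x_v-x_{v'}|^d\le (w_v\vee w_{v'})^a\wedge(w_v\wedge w_{v'})^b .$$
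*In both cases below, the graph is locally finite, it percolates for every $\beta>0$, and $\zeta_\star=(d-1)/d$.*

*(a) Let $a=1$ and $b=2$. The mean degree is finite. For large $\beta$, (C1)–(C3) hold. For small $\beta$ all three fail: there is $A=A(\beta)$ such that, for large $k$,*
$$k^{-A}\le\mathbb P^0(k<|\mathcal C(0)|<\infty)\le k^{-1/A},$$
*$|\mathcal C_n^{(2)}|\ge n^{1/A}$ with high probability, and the giant does not obey the law of large numbers.*

*(b) Let $a=3/2$ and $b=3d$. For every $\beta>0$,*
$$-\log\mathbb P^0(k<|\mathcal C(0)|<\infty)=\Theta(k^{d/(d+1)}),$$
*and $|\mathcal C_n^{(2)}|=\Theta((\log n)^{(d+1)/d})$ with high probability. The lower tail of the giant has speed $n^{(d-1)/d}$.*

In (a), the graph percolates at low intensity only along chains of ever larger hubs, and removing a few hubs cuts off a large region. In (b), the expensive part of isolating a box is to avoid hubs far away from it, which $\zeta_\star$ does not count.

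*New methodology.* The upper bounds in [10] control the geometry of small clusters by a covering algorithm and use the power-law form of the kernel. We instead reduce all three questions to the probability that two deterministic sets are disconnected. We bound this probability by a Peierls argument on a lattice with random long connections. Thinning these connections separates the entropy of a cut from its cost. The cost is then bounded below by an isoperimetric inequality for fractional matchings, in which a hub has capacity one however large its degree.

It is convenient to replace each mark by its quantile, which we call its *rank*. A small rank means a large mark.

**Definition 1.2 (Monotone KSRG).** Let $\varphi:(0,\infty)\times(0,1)^2\to[0,1]$ be Borel, symmetric in its last two arguments, and non-increasing in each argument. Set $\varphi(r,s,1)=0$. The vertices $v=(x_v,s_v)$ form a Poisson process of intensity $\beta$ on $\mathbb R^d\times(0,1)$. Given the vertices, pairs are adjacent independently with probability
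$$\mathrm p(v,v')=\varphi(|x_v-x_{v'}|,s_v,s_{v'}).$$
The graph is $\mathcal G$, and $\mathcal G_n$ is its restriction to $\Lambda_n$. Under $\mathbb P^0$ there is an additional vertex at the origin with uniform rank. We put $\theta(\beta)=\mathbb P^0(|\mathcal C(0)|=\infty)$ and $\beta_c=\inf\{\beta:\theta(\beta)>0\}$.

After rescaling space, every KSRG on a Poisson process with non-decreasing kernel has this form. Let
$$\deg_L(s)=\int_{|z|>L}\int_0^1\varphi(|z|,s,t)\,dt\,dz .$$

**Assumption 1.3.** We have $d\ge2$, and $\deg_0(s)<\infty$ for all $s$. There are $r_0,s_0\in(0,1)$ with $\varphi(r_0,s_0,s_0)>0$.

Apart from the condition on $d$, this says only that the graph is locally finite and has edges.

### 1.1. The cost of isolating a box

Let $m_s(r)=\int_{|z|>r}\int_s^1\varphi(|z|,s,t)\,dt\,dz$. It measures the downward edges longer than $r$ at a vertex of rank $s$. Define
$$D(k)=k^{(d-1)/d}\int_0^{k^{1/d}}\!\!\int_0^1\big(1\wedge m_s(r)\big)\,ds\,dr .$$
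Up to constants, $D(k)$ is the expectation in the definition of $\zeta_\star$ (Lemma 2.6).

Edges longer than the box need separate treatment. To remove them, we can delete the vertices of rank below $u$ inside the box, and then the outside neighbours of the remaining ones. The number of deletions is of order $ku+G_k(u)$, where
$$G_k(u)=\int_{\mathbb R^d}\int_0^1\Big(1\wedge k\int_0^1\varphi\big(|z|\vee k^{1/d},s,t\vee u\big)\,dt\Big)\,ds\,dz .$$
We set
$$F(k)=\inf_{0<u\le1}\big(ku+G_k(u)\big),\qquad \Phi(k)=\inf_{j\ge k}\big(D(j)+F(j)\big).$$

The *truncation* of $\varphi$ at $N$ is $\varphi\mathbf 1\{r\le N\}$. We write $D_n,F_n,\Phi_n$ for the above quantities when $\varphi$ is truncated at $\sqrt d\,n^{1/d}$, the diameter of $\Lambda_n$. Finally,
$$\beta_{\rm tr}=\lim_{N\to\infty}\beta_c\big(\varphi\mathbf 1\{r\le N\}\big).$$
Since $d\ge2$, we have $\beta_c\le\beta_{\rm tr}<\infty$.

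## 2. Main results

All results concern monotone KSRGs satisfying Assumption 1.3.

**Theorem 2.1 (Cluster-size decay).** *For $\beta>\beta_{\rm tr}$ there is $A>0$ such that, for all large $k$,*
$$e^{-A\Phi(k)}\le\mathbb P^0(k<|\mathcal C(0)|<\infty)\le e^{-\Phi(k)/A}.$$

Let $\pi(L)=\int_0^1(1\wedge\deg_L(s))\,ds$. This is comparable to the probability that a typical vertex has an edge longer than $L$, and it tends to zero as $L\to\infty$.

**Theorem 2.2 (Second-largest component).** *Let $\beta>\beta_{\rm tr}$, and assume $\pi(L)=o((\log L)^{-2})$. There is $A>0$ such that, with probability tending to one,*
$$A^{-1}\log n\le\Phi\big(|\mathcal C_n^{(2)}|\big)\le A\log n .$$

**Theorem 2.3 (The giant, and sharpness of the threshold).**

*(i) If $\beta>\beta_{\rm tr}$, then $|\mathcal C_n^{(1)}|/n\to\beta\theta(\beta)$ in probability. For $0<\rho<\beta\theta(\beta)$,*
$$-\log\mathbb P\big(|\mathcal C_n^{(1)}|<\rho n\big)=\Theta\big(D_n(n)\big).$$

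*(ii) If $\beta_c<\beta<\beta_{\rm tr}$, then $\limsup_n\mathbb P(|\mathcal C_n^{(1)}|<\rho n)>0$ for some $\rho<\beta\theta(\beta)$.*

**Theorem 2.4 (No intermediate phase).** *If $\liminf_{k\to\infty}F(k)<\infty$, then $\beta_{\rm tr}=\beta_c$.*

Suppose that $\zeta_\star$ exists and is less than one. By these theorems and Lemma 2.6, (C3) holds for $\beta>\beta_{\rm tr}$ and fails for $\beta_c<\beta<\beta_{\rm tr}$. Above $\beta_{\rm tr}$, (C1) holds if and only if $\Phi(k)\le k^{\zeta_\star+o(1)}$.

The power-law family of [10] has $\mathbb P(W\ge w)=w^{-(\tau-1)}$ and
$$\mathrm p(v,v')=p\big(1\wedge (w_v\vee w_{v'})(w_v\wedge w_{v'})^\sigma/|x_v-x_{v'}|^d\big)^\alpha ,$$
with $\tau\in(2,\infty]$, $\alpha\in(1,\infty]$ and $\sigma\ge0$. Put $\zeta_{\rm ll}=2-\alpha$ and $\zeta_{\rm hl}=1-(1-1/\alpha)(\tau-1)$. If $\tau\le\sigma+2$, put $\zeta_{\rm hh}=(\sigma+2-\tau)/(\sigma+1-(\tau-1)/\alpha)$; otherwise $\zeta_{\rm hh}$ is negative. By [10], $\zeta_\star=\max(\zeta_{\rm ll},\zeta_{\rm hl},\zeta_{\rm hh},(d-1)/d)<1$.

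**Corollary 2.5 (Power-law kernels).** *For this family and $d\ge2$, (C1)–(C3) hold for all $\beta>\beta_{\rm tr}$. Moreover $\beta_{\rm tr}=\beta_c$, except possibly when $\max(\zeta_{\rm ll},\zeta_{\rm hl},\zeta_{\rm hh})$ equals zero and is attained at least twice.*

### 2.1. Discussion and related literature

*Homogeneous models.* Diskin, Easo, Radhakrishnan, Sudakov and Tassion [4] proved that finite supercritical clusters on any transitive graph decay exponentially in the isoperimetric profile. Mönch [17] extended this to long-range percolation without marks, and proved that truncation does not change its critical point. See [12, 18] for earlier results on that model. Theorem 1.1(a) shows that with marks, neither conclusion is true in general.

*Models with marks.* Dembin and Tassion [2] proved supercritical sharpness and continuity under truncation for the Boolean model. The papers [10, 11, 16] treat regimes with many long edges. Corollary 2.5 also covers the surface-tension regime and the range $\tau<\sigma+1$, both left open in [10, 11]. Unlike the bounds there, Theorems 2.1–2.3 have no logarithmic gaps on phase boundaries.

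*Borrowed ideas.* Proposition 5.1 adapts the dynamic renormalization of Grimmett and Marstrand [7]. Lemma 6.2 is a vertex version of the cutset count of Easo, Severo and Tassion [5]. Lemma 7.2 is a Poisson version of a two-way conditioning argument from [4, 9]. The thinning in Section 8 follows [1], the subcube argument for $\mathcal C_n^{(2)}$ follows [10], and the recursion in Section 9 is Gouéré's [6].

*What remains open.* We do not treat $d=1$, lattice vertex sets, or $\beta=\beta_{\rm tr}$. We have no general formula for the decay between $\beta_c$ and $\beta_{\rm tr}$.

### 2.2. Organization of the paper

Section 3 outlines the method. Section 4 proves the isoperimetric inequality, and Section 5 builds a backbone. Sections 6 and 7 contain the upper bounds, Section 8 the lower bounds, and Section 9 the counterexamples. Section 10 deduces the main results. The appendix contains elementary computations.

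*Notation.* Constants $c,C>0$ may depend on $\varphi$, $d$, $\rho$ and the intensities. We write $|\cdot|$ for cardinality or volume, $B_r=B(0,r)$ for balls, and $\omega_d=|B_1|$. We often split the vertex set into independent Poisson *layers*. We use the Mecke formula, the Harris–FKG inequality and the Markov property of cluster explorations [8, 14]. By the ergodic theorem and local finiteness,
$$n^{-1}\big|\{v\in\mathcal G_n:|\mathcal C_n(v)|>k\}\big|\to\beta\,\mathbb P^0(|\mathcal C(0)|>k)\quad\text{in probability},\tag{2.1}$$
where $\mathcal C_n(v)$ is the component of $v$ in $\mathcal G_n$. We also use three standard facts about cubes in $\mathbb Z^d$.

- **(Z1)** A set $I$ of sites is joined to its complement in the cube by at least $c_d(|I|\wedge|I^c|)^{(d-1)/d}$ edges.
- **(Z2)** In Bernoulli site or bond percolation on a cube, two given sites are connected with probability tending to one as $p\to1$, uniformly in the cube and the sites. For $p$ near one, some cluster contains half of the sites with probability tending to one as the cube grows [3].
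- **(Z3)** Percolation with a fixed range of dependence and marginals close enough to one dominates Bernoulli percolation with any given $p<1$ [15].

The following lemma is proved in the appendix.

**Lemma 2.6.** *Let $k,A\ge1$ and $1\le n\le\infty$, where $n=\infty$ means no truncation.*

*(i) $D(k)=\Theta(\mathbb E|\{v\in\Lambda_k:v\searrow\Lambda_k^c\}|)$.*

*(ii) $ck^{(d-1)/d}\le D_n(k)\le\Phi_n(k)\le2k$, and $D_n(k)\le k$. Also $\Phi_n(k)\le\Phi_n(Ak)\le A\Phi_n(k)$, and likewise for $D_n$.*

*(iii) If $\Phi_n(k)\le x$ and $Cx^2\le n<\infty$, then $\Phi(k)\le2x+Cx^2\pi(n^{1/d})$.*

*(iv) If $D(k)=k^{\zeta+o(1)}$ with $\zeta<1$, then $D_n(n)=n^{\zeta+o(1)}$.*

## 3. Methodology

### 3.1. Sources

A *source* in a region $Q$ is a function $g:Q\times(0,1)\to[0,1]$ that is non-increasing in the rank. Its *mass* is $\|g\|=\int g$. We regard $g$ as an extra vertex, adjacent to each $v$ independently with probability $g(v)$.

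The cluster $\mathcal C(g)$ consists of the Poisson vertices joined to $g$ by a path of Poisson vertices in $Q$. We write $g\leftrightarrow h$ if some vertex of $\mathcal C(g)$ is adjacent to the source $h$. For a set $\mathcal A$ of vertices, let
$$\mathrm p(\mathcal A,\cdot)=1-\prod_{v\in\mathcal A}(1-\mathrm p(v,\cdot)),\qquad g[\mathcal A]=1-(1-g)(1-\mathrm p(\mathcal A,\cdot)).$$
Both are sources. Given $\mathcal C(g)$, the remaining vertices form a KSRG with intensity $\beta(1-g[\mathcal C(g)])$.

**Lemma 3.1.** *Let $g,h$ be sources in a bounded region. Let $\tilde{\mathcal K}$ be the cluster of $h$ in the graph with intensity $\beta(1-g)$, and let $\Psi=\int g\cdot h[\tilde{\mathcal K}]$. For $k\ge0$,*
$$\mathbb P_\beta\big(g\nleftrightarrow h,\ |\mathcal C(h)|\ge k\big)=\mathbb E\big[e^{-\beta\Psi}\mathbf 1\{|\tilde{\mathcal K}|\ge k\}\big].$$
*If the neighbours of $g$ have intensity $\varepsilon g$ instead of $\beta g$, where $\varepsilon\le\beta$, then $g\nleftrightarrow h$ has probability at most $\mathbb P_\beta(g\nleftrightarrow h)^{\varepsilon/\beta}$.*

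*Proof.* The neighbours of $g$ and the other vertices form independent Poisson processes. Consider the last neighbour of $g$ on a path to $h$. We see that $g\leftrightarrow h$ if and only if some neighbour of $g$ is adjacent to $h$ or to $\tilde{\mathcal K}$. Given $\tilde{\mathcal K}$, the number of such neighbours is Poisson with mean $\beta\Psi$. When it is zero, $\mathcal C(h)=\tilde{\mathcal K}$. The last claim is Jensen's inequality for $\mathbb Ee^{-\varepsilon\Psi}$. ∎

**Lemma 3.2.** *For a source $g$ of finite mass,*
$$\mathbb P_\beta\big(k\le|\mathcal C(g)|<\infty,\ \|g[\mathcal C(g)]\|\le k/(2\beta)\big)\le e^{-k/6}.$$

*Proof.* Reveal the neighbours of $g$, and then the new neighbours of one discovered vertex at a time. Let $N_i$ be the number of vertices found after step $i$, and let $\mathcal A_i$ be the set of vertices whose neighbours have been revealed. Each increment of $N_i$ is Poisson, with mean $\beta$ times the increment of $\|g[\mathcal A_i]\|$. Hence $2^{N_i}\exp(-\beta\|g[\mathcal A_i]\|)$ is a mean-one martingale. By Fatou's lemma, the probability is at most $2^{-k}e^{k/2}$. ∎

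### 3.2. Upper bounds

The central estimate says that two deterministic sources of mass $k$ in $\Lambda_n$ are disconnected with probability at most $Ce^{-c\Phi_n(k)}$. This event is monotone, so we may look for the connection in a convenient subgraph. We use a dense backbone of short edges together with an independent layer of long ones.

By Lemma 3.2, a large cluster acts as a source of large mass, whatever its shape. Spending a little intensity then transfers the estimate from deterministic sources to clusters.

### 3.3. Lower bounds

At intensity $2\beta$, we find a set of about $\Phi(k)$ vertices whose removal isolates a box and spares a large component inside it. Thinning to intensity $\beta$ removes this set with probability $e^{-O(\Phi(k))}$.

## 4. An isoperimetric inequality for matchings

Let $X,Y$ be disjoint bounded subsets of $\mathbb R^d\times(0,1)$. A *fractional matching* between them is a function $f$ on $X\times Y$ such that $0\le f\le\mathrm p$, and
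$$\int_Yf(v,v')\,dv'\le1\ \text{ for all }v,\qquad\int_Xf(v,v')\,dv\le1\ \text{ for all }v'.$$
Its *weight* is $\iint f$.

**Proposition 4.1.** *Let $\Lambda$ be a cube, and suppose that $\varphi$ vanishes for $r>\operatorname{diam}\Lambda$. Let $U\subset\Lambda$, $j=|U|\wedge|\Lambda\setminus U|>0$ and $0\le r_*\le j^{1/d}$. For the connection function $\varphi(r\vee r_*,s,t)$, there is a fractional matching between $U\times(0,1)$ and $(\Lambda\setminus U)\times(0,1)$ of weight at least*
$$c_d\big(D(j)+F(j)\big)-r_*j^{(d-1)/d}.$$

We first explain why matchings are useful.

**Lemma 4.2.** *If $f$ is a fractional matching and the intensity is $\lambda\le1$, then the probability that no edge joins $X$ to $Y$ is at most $\exp(-\lambda^2\iint f/(2e))$.*

*Proof.* We may thin the edges so that $\mathrm p=f$. Let $\eta$ be Poisson on $X$ with intensity $t\le\lambda$. Put $V=\lambda\int_Y\mathrm p(\eta,v')\,dv'$ and $Z(t)=\mathbb E_te^{-V}$, so that the probability in question is $Z(\lambda)$.

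Adding a point $v$ to $\eta$ increases $V$ by $\lambda\int f(v,v')(1-\mathrm p(\eta,v'))\,dv'$, which is at most one. The Poisson perturbation formula [14, Chapter 19] and the bound $1-e^{-x}\ge x/2$ on $[0,1]$ give
$$-Z'(t)\ge\frac\lambda2\iint f(v,v')\,\mathbb E_t\big[e^{-V}(1-\mathrm p(\eta,v'))\big]\,dv\,dv'.$$
Both factors in the expectation are decreasing in $\eta$, and the second has mean $\exp(-t\int f(v,v')\,dv)\ge1/e$. By the Harris inequality, $-Z'/Z\ge\lambda\iint f/(2e)$. Integrate over $t\in[0,\lambda]$. ∎

Let $\chi_r$ be the probability density on $\mathbb R^d$ proportional to $|y|\mathbf 1\{|y|\le r\}$.

**Lemma 4.3.** *If $j=|U|\le|\Lambda|/2$ and $r\le\operatorname{diam}\Lambda$, then*
$$\int_U\int_{\Lambda\setminus U}\chi_r(x-y)\,dy\,dx\ge c_d\,j\,(1\wedge rj^{-1/d}).$$

*Proof.* Partition $\Lambda$ into subcubes of side $a\in[r/(8\sqrt d),r/(2\sqrt d)]$. Call a subcube *dense* if $U$ fills more than three quarters of it. If $x$ lies in or next to a subcube that is not dense, then $\int_{\Lambda\setminus U}\chi_r(x-y)\,dy\ge c_d$. This proves the claim if half of $U$ lies in subcubes that are not dense.

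Otherwise there are at least $j/(2a^d)$ dense subcubes, and they are at most two thirds of all subcubes. By (Z1), at least $c_d(j/a^d)^{(d-1)/d}$ of them have a neighbour that is not dense. Each of these contributes $c_da^d$. ∎

*Proof of Proposition 4.1.* By symmetry, assume $|U|=j$, and put $\ell=j^{1/d}$. We construct one matching for each of $D$ and $F$, and take their average.

*The term $D$.* Let
$$\psi_s(r,t)=\varphi(r,s,t\vee s)\mathbf 1\{t\ge s/2\},\qquad M_s(r)=\int_{|z|>r}\int_0^1\psi_s(|z|,t)\,dt\,dz .$$
The function $M_s$ is finite and continuous, and $M_s\ge m_s$. Let $r_s$ be the least $r\ge r_*$ with $M_s(r)\le1$. For $x\in U$ and $y\in\Lambda\setminus U$, define
$$f\big((x,s),(y,t)\big)=\int_{|z|>r_s}\psi_s(|z|,t)\,\chi_{|z|}(x-y)\,dz .$$
We check the three constraints. First, by monotonicity in the distance,
$$f\le(d+1)|x-y|\int_{|x-y|\vee r_s}^\infty\psi_s(r,t)\,r^{-2}\,dr\le(d+1)\,\varphi(|x-y|\vee r_*,s,t).$$
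Second, the integral of $f$ over $(y,t)$ is at most $M_s(r_s)\le1$.

Third, the function $t\mapsto\int_{|z|>r_s}\psi_s(|z|,t)\,dz$ is non-increasing on $[s/2,1)$, is constant on $[s/2,s]$, and has integral at most one. So it is at most $2/t$, and it vanishes unless $s\le2t$. The integral of $f$ over $(x,s)$ is therefore at most $4$.

Thus $f/(d+4)$ is a fractional matching. By Lemma 4.3,
$$\iint f\ge c_d\,j\int_0^1\!\!\int_{|z|>r_s}\!\int_0^1\psi_s(|z|,t)\Big(1\wedge\frac{|z|}\ell\Big)dt\,dz\,ds=c_d\,\frac j\ell\int_0^1\!\!\int_0^\ell M_s(r\vee r_s)\,dr\,ds .$$
For $r\ge r_*$ we have $M_s(r\vee r_s)=1\wedge M_s(r)$. The right-hand side is thus at least $c_d(D(j)-r_*j^{(d-1)/d})$.

*The term $F$.* We may assume $F(j)>0$. Since $F(j)\le j$, we can take $u=F(j)/(2j)$. Then $G_j(u)\ge F(j)-ju=ju$. Define
$$q(r,s,t)=\frac{\varphi(r\vee\ell,s,t\vee u)}{1\vee j\int_0^1\varphi(r\vee\ell,s,t'\vee u)\,dt'},\qquad\bar q(r)=\iint q(r,s,t)\,ds\,dt .$$
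Then $j\int\bar q(|z|)\,dz=G_j(u)$. For $x\in U$ and $y\in\Lambda\setminus U$, set $f((x,t),(y,s))=q(|x-y|,s,t)$. As $r_*\le\ell$, this is at most the connection probability.

The integral of $f$ over $(x,t)$ is at most $|U|/j=1$. The function $t\mapsto\iint q(|z|,s,t)\,ds\,dz$ is non-increasing, is constant on $(0,u]$, and has integral $G_j(u)/j$. So the integral of $f$ over $(y,s)$ is at most $G_j(u)/(ju)$. Hence $f\cdot ju/G_j(u)$ is a fractional matching.

Finally, $\bar q$ is non-increasing and constant on $[0,\ell]$. It is therefore a mixture of indicators of balls with radii in $[\ell,\operatorname{diam}\Lambda]$. Lemma 4.3 gives $\iint f\ge c_dG_j(u)$. The matching has weight at least $c_dju=c_dF(j)/2$. ∎

## 5. Building a backbone

For a cube $B$, let $g_B=\frac12\mathbf 1_{B\times(0,s_0]}$. A *seed on $B$* is a connected set $\mathcal A$ of vertices located in $B$ such that $\mathrm p(\mathcal A,\cdot)\ge g_B$.

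A layer of positive intensity contains a seed on $B$ with a probability that is bounded below in terms of the intensity and the side of $B$. Indeed, it suffices that every small subcube of $B$ contains enough vertices of rank at most $s_0$, and that all such vertices within distance $r_0$ are adjacent.

**Proposition 5.1.** *Suppose that $\liminf F<\infty$ and $\beta>\beta_c$.*

*(a) Some truncation of $\varphi$ percolates at intensity $\beta$.*

*(b) For every $\delta>0$ there is $r$ with the following property. If $Q$ is a cube and $B,B'\subset Q$ are cubes of side at least $r$, then $\mathbb P_\beta(g_B\leftrightarrow g_{B'}\text{ in }Q)\ge1-\delta$.*

*Proof.* Fix a *main* layer of intensity $\beta_0\in(\beta_c,\beta)$. Fix $\varepsilon\le\beta_0$ so that $C_d\varepsilon\le\beta-\beta_0$, where $C_d$ is a large constant.

**Step 1. Reaching a seed in a prescribed direction.** For $R>0$, tile space by cubes of side $2R$. For a tile centre $x$, put $g_x=\frac12\mathbf 1_{B(x,R)\times(0,s_0]}$. We claim that for each $\delta'>0$ there are $R$, $\ell\ge100\sqrt dR$ and $\ell'\in[\ell,2\ell]$ such that
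$$\mathbb P_{\beta_0}\big(g_x\nleftrightarrow h_y\text{ in }B(x,3\ell)\big)\le\delta'\qquad\text{whenever }|y-x|=\ell'.\tag{5.1}$$
Here $h_y$ is the sum of $g_B$ over those tiles $B$ meeting $B(y,\ell/100)$ on which an independent layer of intensity $\varepsilon$ has a seed.

Take $x=0$. Let $\eta_\ell$ be the set of main vertices in $B_\ell$, and put $X_\ell=\int_{B_{2\ell}^c\times(0,1)}\mathrm p(\eta_\ell,\cdot)$. Let $k=\ell^d$. With probability $e^{-\beta_0\omega_dku}$, no vertex of $\eta_\ell$ has rank below $u$. Given this, $\mathbb EX_\ell\le CG_k(u)$. Since $\liminf F<\infty$, there are constants $c_1,M_1>0$ such that $\mathbb P(X_\ell\le M_1)\ge c_1$ along a sequence $\ell\to\infty$.

Let $\delta_R$ be the probability that $\mathcal C(g_0)$ is finite. By monotonicity, vertices of rank at most $s_0$ in infinite clusters have positive density. Hence $\delta_R\to0$ as $R\to\infty$.

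Let $\mathcal D_\ell$ be the cluster of $g_0$ in $B_\ell$. For $T\subset\mathbb R^d$, put $W_\ell(T)=\int_{(T\setminus B_\ell)\times(0,1)}\mathrm p(\mathcal D_\ell,\cdot)$. Given the graph in $B_\ell$, the cluster $\mathcal C(g_0)$ is finite with probability at least $\exp(-\beta_0W_\ell(\mathbb R^d))$. By Lévy's zero–one law, $W_\ell(\mathbb R^d)\to\infty$ almost surely on the event that it is infinite.

Both $W_\ell(T)$ and $X_\ell$ are increasing, and $W_\ell(\mathbb R^d)\le W_\ell(B_{2\ell})+X_\ell$. So for every $M$ and all large $\ell$ in our sequence, the FKG inequality gives
$$c_1\,\mathbb P\big(W_\ell(B_{2\ell})\le M\big)\le\mathbb P\big(W_\ell(\mathbb R^d)\le M+M_1\big)\le2\delta_R .$$
Cover $B_{2\ell}\setminus B_\ell$ by $J=J(d)$ balls of radius $\ell/100$ with centres in this annulus. By FKG again, one of these balls $T$ satisfies
$$\mathbb P\big(W_\ell(T)\le M/J\big)\le(2\delta_R/c_1)^{1/J}.$$
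Let $\ell'$ be the norm of its centre. By rotation invariance, the same bound holds for $T=B(y,\ell/100)$ whenever $|y|=\ell'$.

Suppose $W_\ell(T)>M/J$. By monotonicity, a fraction at least $s_0$ of this integral comes from ranks at most $s_0$. The tiles carry seeds independently, and each tile has bounded volume. So the probability that no main vertex outside $B_\ell$ is adjacent to both $\mathcal D_\ell$ and $h_y$ is at most $e^{-c(R,\varepsilon)M}$. Choosing $R$, then $M$, then $\ell$ large proves (5.1).

**Step 2. Dynamic renormalization.** Truncate $\varphi$ at $6\ell$, which does not affect (5.1). We grow a set $\mathcal R$ of vertices connected to an initial source $g_{\rm in}$. Suppose that $g:=g_{\rm in}[\mathcal R]$ satisfies $g\ge g_x$ for a tile centre $x$. This holds, for example, when $\mathcal R$ contains a seed on that tile.

A *move* from $x$ towards $y$ uses two fresh layers of intensity $\varepsilon$ in $B(x,3\ell)$. We add to $\mathcal R$ the vertices of the first layer that are adjacent to $g_{\rm in}$ or to $\mathcal R$. We also add their clusters among the undiscovered main vertices in $B(x,3\ell)$. The move succeeds if an added vertex is adjacent to a seed of the second layer on a tile meeting $B(y,\ell/100)$. In that case we add this seed as well.

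The undiscovered main vertices form a Poisson process with intensity at least $\beta_0(1-g)$. Apply Lemma 3.1 conditionally on the seeds, and then Jensen's inequality and (5.1). Given the past, the move fails with probability at most $(\delta')^{\varepsilon/\beta_0}$.

Call $z\in\mathbb Z^d$ *reached* if $g\ge g_x$ for a tile centre $x$ within $\ell/10$ of $\ell'z$. To test a lattice edge from a reached site $z$ to an unreached site $z'$, we make two moves.

- Choose $y_1$ with $|y_1-x|=|y_1-\ell'z'|=\ell'$, which is possible because $d\ge2$. A successful move towards $y_1$ ends at a tile centre $x_1$ within $\ell/50$ of $y_1$.
- Choose $y_2$ within $\ell/50$ of $\ell'z'$ with $|y_2-x_1|=\ell'$. A successful move towards $y_2$ reaches $z'$.

Both moves take place in $B(\ell'z,6\ell)$. We test each edge at most once, so the fresh layers have total intensity at most $(C_d-1)\varepsilon$ everywhere. The reached sites dominate a cluster of bond percolation with parameter $1-2(\delta')^{\varepsilon/\beta_0}$. For small $\delta'$, this proves (a).

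**Step 3. Connecting two cubes.** Place a corner of $Q$ at the origin, and use only sites with $B(\ell'z,6\ell)\subset Q$. These sites form a cube. Take $g_{\rm in}=g_B$. For large $r$, some site is reached from the start.

By (Z2) and Markov's inequality, we can choose $\delta'$ so that, with probability at least $1-\delta/2$, half of the sites with $B(\ell'z,6\ell)\subset B'$ are reached. Then $\mathcal R$ contains at least $c(r/\ell)^d$ seeds on distinct tiles in $B'$. In a last layer of intensity $\varepsilon$, each such tile contains a vertex adjacent to both its seed and $g_{B'}$, independently and with probability at least $c$. Taking $r$ large proves (b). ∎

**Lemma 5.2 (Backbone).** *Let $\beta_0>\beta_{\rm tr}$, $\varepsilon>0$ and $p<1$. There are $r$ and $J$ such that the following holds for large $n$. Partition $\Lambda_n$ into equal cubic blocks, indexed by a cube $\mathbb B\subset\mathbb Z^d$, and each block into $J^d$ cells of side in $[r,2r]$. Using two layers, of intensities $\beta_0$ and $\varepsilon$, one can choose an anchor cell $B_z$ in each block and declare some blocks good, so that:*

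1. *the anchors are independent and uniformly distributed;*
2. *each good block has a seed on its anchor, and the seeds of adjacent good blocks are connected in $\Lambda_n$;*
3. *given the anchors, the good blocks dominate site percolation with parameter $p$.*

*Moreover, for $\beta>\beta_{\rm tr}$ there are $c_0,u_0\in(0,1)$ such that, with probability tending to one, the vertices of $\mathcal G_n$ with rank at least $u_0$ span a component of size at least $c_0n$.*

*Proof.* Choose a truncation at some $N\ge r_0$ that is supercritical at $\beta_0$. For this truncation, $F(k)=0$ when $k$ is large, so Proposition 5.1(b) applies. Fix $\delta$ and take the corresponding $r$. Take $J$ so large that the $\varepsilon$-layer has a seed on some cell of a given block with probability at least $1-\delta$.

Choose the anchor uniformly among the cells carrying a seed, or among all cells if there is none. By symmetry, the anchor is uniform and independent of whether the block has a seed.

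For each pair of adjacent blocks, fix a cube of $2^d$ blocks containing both. Call $z$ good if $z$ and its neighbours have seeds, and the $\beta_0$-layer joins the seed of $z$ to each neighbouring seed within the corresponding cube. Given the anchors, these events have a fixed range of dependence and probability at least $1-(4d+1)\delta$. Now apply (Z3).

For the last claim, require in addition that these cubes contain no vertex of rank below $u_0$. This costs at most $\delta$ when $u_0$ is small. Then apply (Z3) and (Z2). ∎

## 6. Upper bound: disconnecting two sources

**Proposition 6.1.** *Let $\beta>\beta_{\rm tr}$. For all $n$, all $k\ge1$, and all sources $g,h$ in $\Lambda_n$ with $\|g\|,\|h\|\ge k$,*
$$\mathbb P_\beta(g\nleftrightarrow h\text{ in }\Lambda_n)\le Ce^{-c\Phi_n(k)}.$$

We need to count cuts in a lattice with arbitrary additional edges. Let $H$ be a graph on $\mathbb B\cup\{g,h\}$ that contains the lattice edges of the cube $\mathbb B$. Assume that $g$ and $h$ are not adjacent and that each has a neighbour. A *separator* is an inclusion-minimal set $\Pi\subset\mathbb B$ whose removal disconnects $g$ from $h$. By minimality, each site of $\Pi$ is adjacent to the components of both $g$ and $h$ in $H\setminus\Pi$.

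**Lemma 6.2.** *There are at most $K^b$ separators of size $b$, where $K$ depends only on $d$.*

*Proof.* By (Z2), fix $q\in[1/2,1)$ such that, in site percolation with parameter $q$, any two sites of any cube are connected with probability at least $1/2$. We run this percolation on $H$, with $g$ always open.

Fix a separator $\Pi$ of size $b$, and let $W$ be the component of $g$ in $H\setminus\Pi$. Let $L\subset W$ consist of $g$, the lattice neighbours of $\Pi$ in $W$, and one $H$-neighbour in $W$ of each site of $\Pi$. Then $|L|\le(2d+2)b$. A lattice path from $W$ to $\Pi$ meets $L$ before it leaves $W$. So every vertex of $W$ is connected to $L$ within $W$ with probability at least $1/2$.

All connections in this paragraph are within $W$. Start from $X=\{g\}$. As long as some vertex $v$ has $\mathbb P(v\leftrightarrow X)<1/4$, choose such a vertex adjacent to one without this property, and add it to $X$. By the Harris inequality, it is connected to the previous $X$ with probability at least $q/4\ge1/8$. With probability at least $1/4$, it is connected to $L$ but not to the previous $X$. The added vertices for which this happens lie in distinct clusters meeting $L$. Taking expectations shows that at most $4|L|$ vertices are added. By Harris again, all of $L$ is connected to $g$ with probability at least $8^{-4|L|}4^{-|L|}$.

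Let $E_\Pi$ be the event that this happens and that $\Pi$ is closed. Then $\mathbb P(E_\Pi)\ge K^{-b}$. On $E_\Pi$ we can recover $\Pi$ from the configuration: remove the cluster of $g$ and its neighbours, and take the vertex boundary of the component of $h$ in what remains. Hence the events $E_\Pi$ are disjoint. ∎

*Proof of Proposition 6.1.* We may assume that $k$, and hence $n$, is large. Write $\beta=\beta_0+4\varepsilon$, with $\beta_0>\beta_{\rm tr}$ and $\varepsilon\le1$. Build the backbone of Lemma 5.2 with $p$ chosen so that
$$(1-p)\,K\,4^{2d+2}\,e\le1/2 .\tag{6.1}$$

**Step 1. The coarse graph.** Three layers of intensity $\varepsilon$ remain. A vertex of one of them is *attached* to block $z$ if it lies in $B_z\times(0,s_0]$ and an independent fair coin shows heads. We couple the coins with the edges so that an attached vertex is adjacent to the seed on $B_z$ whenever this seed exists.

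Let $S$ be the set of blocks with an attached vertex of the first layer that is adjacent to $g$. Define $T$ in the same way, using the second layer and $h$. Call the attached vertices of the third layer *connectors*. Join two blocks by a *wire* if they have adjacent connectors.

Let $H$ consist of the lattice edges, the wires, and edges from $g$ to $S$ and from $h$ to $T$. Given the anchors, $H$ is independent of the good blocks. A path in $H$ from $g$ to $h$ through good blocks implies $g\leftrightarrow h$.

Blocks belong to $S$ independently. The anchors are uniform and $g$ is non-increasing in the rank, so $\mathbb P(z\in S)$ is at least $c$ times the mass of $g$ in block $z$. The same holds for $T$ and $h$. Hence $|S|,|T|\ge2c_1k$ for some $c_1>0$, except with probability $Ce^{-ck}$.

From now on we condition on the anchors and on such $S,T$. Let $N_b$ be the number of separators of size $b$. If $g\nleftrightarrow h$, then some separator has no good block. Therefore
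$$\mathbb P(g\nleftrightarrow h)\le\sum_{b\ge1}(1-p)^b\,\mathbb EN_b .\tag{6.2}$$
By Lemma 6.2 and (6.1), the terms with $b>c_1k$ contribute at most $Ce^{-ck}$. Let $b\le c_1k$.

**Step 2. Separating entropy from cost.** Colour each connector red or blue by a fair coin. Let $H^{\rm red}$ be the graph obtained by keeping only the wires formed by two red connectors. Let $E_H(W,\Pi)$ be the event that $\Pi$ is a separator of $H$, and that $W$ is the set of blocks in the component of $g$ in $H\setminus\Pi$.

The lattice $\mathbb B\setminus\Pi$ has at most $2db$ components. So on $E_H(W,\Pi)$, at most $2db$ wires suffice to keep the components of $g$ and $h$ connected. At most $2b$ further wires keep every site of $\Pi$ adjacent to both components. If the connectors forming these wires are all red, then $E_{H^{\rm red}}(W,\Pi)$ holds.

On $E_H(W,\Pi)$ we also have the event $\mathrm{No}(W,\Pi)$ that no edge joins a blue connector in $W$ to a blue connector outside $W\cup\Pi$. The red and blue graphs are independent. Hence
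$$\mathbb P\big(E_H(W,\Pi)\big)\le4^{(2d+2)b}\,\mathbb P\big(E_{H^{\rm red}}(W,\Pi)\big)\,\mathbb P\big(\mathrm{No}(W,\Pi)\big).\tag{6.3}$$
By Lemma 6.2 applied to $H^{\rm red}$, the middle factors sum to at most $K^b$.

**Step 3. The cost of a cut.** Consider a pair for which $E_H(W,\Pi)$ is possible. Then $W$ contains $S\setminus\Pi$ and avoids $T$, so both $W$ and its complement contain at least $c_1k$ blocks.

Stretch each anchor affinely onto its block, dilate $\Lambda_n$ by a factor two, and divide all ranks by $s_0$. The blue connectors become a Poisson process of constant intensity $\lambda\le1$ on the dilated cube, with uniform ranks. Let $r_*=8\sqrt d\,Jr$. If the images of two connectors are at distance $x$, then the connectors themselves are at distance at most $x\vee r_*$. So the connection probability is at least $\varphi(x\vee r_*,\cdot,\cdot)$, evaluated at the new ranks.

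Let $U$ be the image of the blocks of $W$, and let $j$ be the smaller of the volumes of $U$ and its complement. Then $j\ge ck$. Every lattice edge leaving $W$ ends in $\Pi$, so $b\ge cj^{(d-1)/d}$ by (Z1).

Apply Proposition 4.1 to $\varphi$ truncated at $\sqrt d\,n^{1/d}$. By Lemma 2.6(ii), we obtain a fractional matching of weight at least $c\Phi_n(k)-Cb$. Removing the blocks of $\Pi$ lowers its weight by at most their volume, which is at most $Cb$. Lemma 4.2 now gives
$$\mathbb P\big(\mathrm{No}(W,\Pi)\big)\le\exp\big(-c_2(c\Phi_n(k)-Cb)\big).$$
This bound remains true if we decrease $c_2$, since it is trivial when the inner bracket is negative. Taking $c_2\le1/C$ gives the bound $e^{b-c'\Phi_n(k)}$.

With (6.3), we get $\mathbb EN_b\le(K4^{2d+2}e)^be^{-c'\Phi_n(k)}$. Insert this into (6.2), and use (6.1) and $\Phi_n(k)\le2k$. ∎

## 7. Upper bound: from sources to clusters

For $\beta<\beta'$, couple the graphs $\mathcal G_n\subset\mathcal G_n'$ by adding a layer of intensity $\beta'-\beta$. Primes refer to $\mathcal G_n'$.

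**Proposition 7.1.** *Let $\beta_{\rm tr}<\beta<\beta'$ and $a>0$. For $k\ge1$ and sources $g,h$ in $\Lambda_n$:*

*(a) if $\|h\|\ge ak$, then $\mathbb P_\beta(g\nleftrightarrow h,\ |\mathcal C(g)|\ge k)\le Ce^{-c\Phi_n(k)}$;*

*(b) $\mathbb P(g\nleftrightarrow h\text{ in }\mathcal G_n',\ |\mathcal C'(g)|\ge k,\ |\mathcal C(h)|\ge k)\le Ce^{-c\Phi_n(k)}$.*

**Lemma 7.2.** *Let $\varepsilon=\beta'-\beta$. For $M,k,t\ge0$,*
$$\mathbb P\big(g\nleftrightarrow h\text{ in }\mathcal G_n',\ \|g[\mathcal C'(g)]\|\ge M,\ |\mathcal C(h)|\ge k\big)\le e^{-\varepsilon t}+e^{\beta t}\sup_{\|\tilde g\|\ge M}\mathbb P_\beta\big(\tilde g\nleftrightarrow h,\ |\mathcal C(h)|\ge k\big).$$

*Proof.* Let $E=\{g\nleftrightarrow h\text{ in }\mathcal G'_n\}$ and $\Psi=\int g[\mathcal C'(g)]\cdot h[\mathcal C(h)]$. We treat large and small values of $\Psi$ by conditioning in two different orders.

First reveal $\mathcal G_n$ and $\mathcal C(h)$. Let $\mathcal Z$ be the set of added vertices that are adjacent to $h$ or to $\mathcal C(h)$. It is Poisson with intensity $\varepsilon h[\mathcal C(h)]$, independently of the other added vertices. Let $\mathcal M$ be the cluster of $g$ in $\mathcal G_n'\setminus(\mathcal C(h)\cup\mathcal Z)$.

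On $E$, we have $\mathcal M=\mathcal C'(g)$, and no vertex of $\mathcal Z$ is adjacent to $g$ or $\mathcal M$. Given $\mathcal C(h)$ and $\mathcal M$, the latter event has probability $\exp(-\varepsilon\int g[\mathcal M]\,h[\mathcal C(h)])$. Thus $\mathbb P(E,\Psi\ge t)\le e^{-\varepsilon t}$.

Next condition on $\mathcal C'(g)$ and on $E$, which concerns only the edges from $h$ to $\mathcal C'(g)$. Put $\tilde g=g[\mathcal C'(g)]$. The vertices of $\mathcal G_n$ outside $\mathcal C'(g)$ form a KSRG with intensity $\beta(1-\tilde g)$, and $\mathcal C(h)$ is the cluster of $h$ in it. By Lemma 3.1, the conditional probability of $\{\Psi<t,\ |\mathcal C(h)|\ge k\}$ is at most $e^{\beta t}\,\mathbb P_\beta(\tilde g\nleftrightarrow h,\ |\mathcal C(h)|\ge k)$. ∎

*Proof of Proposition 7.1.* For (a), Lemma 3.2 lets us assume that $\|g[\mathcal C(g)]\|\ge k/(2\beta)$, at a cost of $e^{-k/6}$. Apply Lemma 7.2 to intensities $\beta''<\beta$, where $\beta''>\beta_{\rm tr}$, with no condition on $|\mathcal C(h)|$. By Proposition 6.1 and Lemma 2.6(ii), the supremum is at most $Ce^{-c\Phi_n(k)}$. Take $t=c\Phi_n(k)/(2\beta)$.

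For (b), use Lemma 3.2 at $\beta'$, and then Lemma 7.2 with $M=k/(2\beta')$. The supremum is bounded by part (a), with the two sources interchanged. Choose $t$ as before. ∎

## 8. Lower bounds

**Proposition 8.1.** *Let $\beta>\beta_{\rm tr}$ and let $k$ be large. There is a cube $Q$ with $|Q|\le C\Phi(k)^2$ such that, with probability at least $e^{-C\Phi(k)}$, no edge leaves $Q$ and $Q$ contains a component of size greater than $k$. The bound remains true after intersecting with any decreasing event that has probability at least $7/8$ at intensity $2\beta$.*

*Proof.* Choose $j\ge k$ and $u'$ with $D(j)+ju'+G_j(u')\le2\Phi(k)$. By Lemma 2.6(ii), $j\le C\Phi(k)^2$.

Let $u=u'\wedge u_0$, with $u_0$ from Lemma 5.2. If $u_0<u'$, then $G_j(u_0)\le j\deg_0(u_0)\le Cju'$. So in either case $D(j)+ju+G_j(u)\le C\Phi(k)$.

Let $Q=\Lambda_{Aj}$, where $A\ge4^d$ and $c_0A>2^d$. Write $a$ for its side length. The *core* is the concentric cube of side $a/2$. In the graph with intensity $2\beta$, let $\mathcal Y$ consist of:

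1. the vertices in $Q$ of rank below $u$;
2. the vertices outside $Q$ with an edge of length at least $a/4$ to a vertex in $Q$ of rank at least $u$;
3. the vertices with a downward edge of length less than $a/4$ that crosses $\partial Q$.

Every edge leaving $Q$ meets $\mathcal Y$. No core vertex of rank at least $u_0$ belongs to $\mathcal Y$.

The first set has mean size at most $Cju$. An edge as in item 2, from a vertex located at $y$, has length at least $(|y|/(3\sqrt d))\vee j^{1/d}$. So the second set has mean size at most $CG_j(u)$. A vertex of the third set at distance $r$ from $\partial Q$ has a downward edge longer than $r$. So that set has mean size at most $CD(j)$. Thus $\mathbb E|\mathcal Y|\le C\Phi(k)$.

Keep each vertex independently with probability $1/2$. Let $E$ be the intersection of three events:

- the kept core vertices of rank at least $u_0$ span a component of size greater than $k$;
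- $|\mathcal Y|\le8\,\mathbb E|\mathcal Y|$;
- the given decreasing event holds before thinning.

By Lemma 5.2, $\mathbb P(E)\ge1/2$. The event $E$ does not involve the coins of the vertices in $\mathcal Y$. So with probability at least $\frac12\cdot2^{-8\mathbb E|\mathcal Y|}$, the event $E$ holds and all of $\mathcal Y$ is discarded. The kept graph then has the required properties. ∎

## 9. The counterexamples

*Proof of Theorem 1.1.* We use Theorems 2.1–2.3, whose proofs in Section 10 do not depend on this section. In terms of ranks, the kernel is $\kappa(s,t)=(s\wedge t)^{-a}\wedge(s\vee t)^{-b}$.

All edges at a vertex of rank $s$ have length at most $s^{-b/d}$. So the graph is locally finite, and $\pi(L)\le L^{-d/b}$. Its downward edges have length at most $s^{-a/d}$. Hence $\int(1\wedge m_s(r))\,ds\le1\wedge r^{-d/a}$, which is integrable in $r$. So $D(k)$ and $D_k(k)$ are of order $k^{(d-1)/d}$, and $\zeta_\star=(d-1)/d$.

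Let $u>k^{-1/a}$ and $V=|z|^d$. The integrand of $G_k(u)$ vanishes unless $s\le(V\vee k)^{-1/a}$ and $V\le u^{-b}$. Therefore
$$G_k(u)\le\omega_d\int_0^{u^{-b}}(V\vee k)^{-1/a}\,dV .\tag{9.1}$$

**Part (b).** Let $u=k^{-1/(d+1)}$, so that $ku=u^{-d}=k^{d/(d+1)}$. By (9.1), $G_k(u)\le3\omega_du^{-d}$. Conversely, if $V\le u^{-3d}$, $s\le u^{2d}$ and $t\le u$, then $\kappa(s,t\vee u)\ge V\vee k$. Hence $G_k(u)\ge\omega_du^{-d}$. Since $G_k$ is non-increasing, $F(k)$ and $\Phi(k)$ are of order $k^{d/(d+1)}$.

Any two vertices of rank at most $V^{-2/3}$ within distance $V^{1/d}$ are adjacent. They span a Gilbert graph with mean degree $\beta\omega_dV^{1/3}$, which percolates for large $V$. So $\beta_{\rm tr}=0$, and Theorems 2.1–2.3 give (b).

**Part (a), large $\beta$.** The mean degree is $\beta\omega_d\iint\kappa=4\beta\omega_d$. Taking $u=2/k$ in (9.1) gives $F(k)\le C\log k$. So $\Phi(k)$ has order $k^{(d-1)/d}$, and (C1)–(C3) hold for $\beta>\beta_{\rm tr}$.

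**Part (a), percolation and the upper bound.** A vertex of rank $t<1/2$ has a Poisson number of neighbours with rank in $[t^2,t/2]$, with mean $\beta\omega_d\log(1/(2t))$. Move to the one of largest rank, which leaves all smaller ranks unexplored, and repeat. The rank at least halves in each step. So this procedure stops with probability at most $Ct^{\beta\omega_d}$. Hence $\beta_c=0$.

Let $u=k^{-1/2}$. The origin has rank at most $u$ with probability $u$. Otherwise, reveal its cluster $\mathcal D$ among the vertices of rank above $u$, and suppose that $\mathcal D$ is finite. If $\mathcal D$ has a neighbour of rank at most $u$, start the above procedure from the one of largest rank. Then $\mathcal C(0)$ is finite with conditional probability at most $Cu^{\beta\omega_d}$.

By Lemma 3.2 and monotonicity in the rank, the probability that $k<|\mathcal D|<\infty$ and $\mathcal D$ has no such neighbour is at most $e^{-k/6}+e^{-uk/2}$. This proves the polynomial upper bound.

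**Part (a), short edges at small $\beta$.** Let $q(L)$ be the probability that some path with edges of length at most $L$ leads from $B_L$ out of $B_{2L}$. This event depends only on the graph in $B_{3L}$. For $L\le1$ we have $q(L)\le\omega_d\beta$.

Except with probability $C_d\beta$, the ball $B_{300L}$ contains no vertex of rank below $L^{-d}$, and hence no edge longer than $L$. In that case a crossing at scale $100L$ contains crossings at scale $L$ near both spheres of radii $120L$ and $180L$. Covering these spheres by boundedly many balls, and using independence, we get
$$q(100L)\le C_d\big(q(L)^2+\beta\big).$$
If $4C_d^2\beta\le1$, induction gives $q(L)\le2C_d\beta$ for all $L$. Fix $\beta$ so small that this bound is below $1/4$.

If some truncation percolated, $q(L)$ would tend to one. So $\beta_{\rm tr}>0$. By Theorem 2.3(ii), the law of large numbers and (C3) fail for small $\beta$.

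**Part (a), the lower bounds.** Let $V=L^d$ and
$$Z=\big\{(x,s):s\le1/V,\ |x|\le2L+(s^{-1/d}\wedge L^2)\big\}.$$
Then $|Z|\le C\log L$, so $Z$ contains no vertex with probability at least $L^{-C}$. On this event, no edge longer than $L$ has an endpoint in $B_{2L}$. Given that $Z$ is empty, the crossing event defining $q(L)$ has probability at most $1/4$.

Suppose that $Z$ is empty, that there is no crossing, and that the origin has rank in $(1/V,2/V]$. Then $\mathcal C(0)\subset B_{2L}$. The origin is adjacent to every vertex within distance $(V/2)^{1/d}$ whose rank lies in $(2/V,V^{-1/2}]$. With probability tending to one, there are more than $c\sqrt V$ such vertices. Hence
$$\mathbb P^0\big(c\sqrt V<|\mathcal C(0)|<\infty\big)\ge L^{-C},$$
which is the polynomial lower bound.

The event just constructed depends only on the graph in $B_{3L^2}$. By the Mecke formula and the second-moment inequality, some vertex in a given unit cube witnesses its translate with probability at least $L^{-C'}$. Take $L=n^\varepsilon$ with $\varepsilon$ small. The box $\Lambda_n$ contains $cn/L^{2d}$ disjoint balls of radius $4L^2$. With high probability at least two of them contain such a component. So $|\mathcal C_n^{(2)}|\ge cn^{\varepsilon d/2}$. ∎

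## 10. Proofs of main results

*Proof of Theorem 2.4.* This is Proposition 5.1(a). ∎

*Proof of Theorem 2.1.* Condition on the rank $s$ of the origin. Let $g=\mathrm p((0,s),\cdot)$, and let $h_n$ be the indicator of $(\Lambda_n\setminus\Lambda_{n/2})\times(0,1)$. If $k<|\mathcal C(0)|<\infty$, then for all large $n$ we have $g\nleftrightarrow h_n$ and $|\mathcal C(g)|\ge k$ in $\Lambda_n$. By Lemma 2.6(iii), $\liminf_n\Phi_n(k)\ge\Phi(k)/2$. The upper bound follows from Proposition 7.1(a) and Fatou's lemma.

For the lower bound, take $Q$ from Proposition 8.1. The Mecke formula gives $\beta|Q|\,\mathbb P^0(k<|\mathcal C(0)|<\infty)\ge e^{-C\Phi(k)}$. The factor $|Q|\le C\Phi(k)^2$ is absorbed in the exponent. ∎

In the next two proofs, we write $\beta'>\beta_{\rm tr}$ for the intensity in the statement, and fix $\beta\in(\beta_{\rm tr},\beta')$. Let $\mathcal A$ be the event that $\mathcal G_n$ has a component of size at least $c_0n$. By Lemma 5.2, $\mathbb P(\mathcal A)\to1$. On $\mathcal A$, let $\mathcal K'$ be the component of $\mathcal G_n'$ containing a largest component of $\mathcal G_n$.

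Let $N(k)$ count the vertices of $\mathcal G'_n$ in components of size greater than $k$ other than $\mathcal K'$. Take $k\le c_0n-1$. On $\mathcal A$, there are at least $c_0nN(k)$ pairs $(v',v)\in\mathcal G'_n\times\mathcal G_n$ that lie in different components of $\mathcal G_n'$ and satisfy $|\mathcal C_n'(v')|>k$ and $|\mathcal C_n(v)|>k$. Apply the Mecke formula, and Proposition 7.1(b) with the sources $\mathrm p(v',\cdot)$ and $\mathrm p(v,\cdot)$. This gives
$$\mathbb E[N(k)\mathbf 1_{\mathcal A}]\le Cne^{-c\Phi_n(k)} .\tag{10.1}$$

*Proof of Theorem 2.2.* Let $k$ be the least integer with $\Phi_n(k)>A\log n$, where $A$ is large. Then $k=O(\log^2n)$. By (10.1), $|\mathcal C_n^{(2)}|\le k$ with high probability. Lemma 2.6(ii)–(iii) give $\Phi(k)\le5A\log n$ for large $n$.

For the lower bound, let $k$ be the largest integer with $\Phi(k)\le c_1\log n$. Choose $c_1$ so that the probability in Proposition 8.1 is at least $n^{-1/4}$. Partition $\Lambda_n$ into $\lfloor n^{1/(2d)}\rfloor^d$ subcubes, and place a copy of $Q$ at the centre of each. Let $L=n^{1/(2d)}/4$.

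By assumption $|Q|\pi(L)\to0$. So for some $\varepsilon_n\to0$, the decreasing event $\sum_{v\in Q}\deg_L(s_v)\le\varepsilon_n$ has probability tending to one at intensity $2\beta'$. Call a subcube *successful* if this event holds and, in the graph of the subcube, $Q$ is isolated and contains a component of size greater than $k$.

Successes are independent, and each has probability at least $n^{-1/4}$. Given the graph in a successful subcube, the probability that its $Q$ has an edge to another subcube is at most $\beta'\varepsilon_n$. So with high probability, at least two successful subcubes have no such edge. Then $|\mathcal C_n^{(2)}|\ge k+1$, and $\Phi(k+1)>c_1\log n$. ∎

*Proof of Theorem 2.3.* Write $\vartheta=\beta'\theta(\beta')$.

*Law of large numbers.* Combine (2.1) and (10.1), and let first $n$ and then $k$ tend to infinity. We find that $|\mathcal K'|/n\to\vartheta$, and that all other components have size $o(n)$, in probability.

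*Upper bound in (i).* Choose $\varepsilon<1/4$ with $(1-2\varepsilon)(\vartheta-\varepsilon)>\rho$. Partition $\Lambda_n$ into $N=\lfloor(c_1D_n(n))^{1/d}\rfloor^d$ subcubes, with $c_1$ small. Each has volume $V=n/N\ge1/c_1$.

Call a subcube good if its $\beta'$-graph has a component of size at least $(\vartheta-\varepsilon)V$, and this component contains a component of its $\beta$-graph of size at least $c_0V$. We fix one such pair, and call the smaller component the *centre* of the subcube. By the previous paragraph, a subcube is good with probability at least $1-\varepsilon/2$ when $c_1$ is small. So except with probability $Ce^{-cN}$, at least $(1-\varepsilon)N$ subcubes are good and there are at most $2\beta'n$ vertices.

Suppose that in addition $|\mathcal C_n^{(1)}|<\rho n$. Then no component contains more than $(1-2\varepsilon)N$ centres. So the good subcubes split into two families $I_1,I_2$, each of size at least $\varepsilon N$, such that no centre of $I_1$ is connected to a centre of $I_2$.

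There are at most $3^N$ choices for the two families. Fix one. Let $g$ equal $1/V$ on the subcubes of $I_1$, let $h$ equal $1/V$ on those of $I_2$, and let both vanish elsewhere. Given the graphs, with probability at least $(c_0e^{-4\beta'})^N$, each source is adjacent to exactly one vertex in each centre of its family and to no other vertex. The event of Proposition 7.1(b) then holds with $k=\varepsilon c_0n$.

Since $\Phi_n(\varepsilon c_0n)\ge\varepsilon c_0D_n(n)$, we obtain
$$\mathbb P\big(|\mathcal C_n^{(1)}|<\rho n\big)\le Ce^{-cN}+Ce^{CN}e^{-c'D_n(n)} .$$
The constants do not depend on $c_1$, so a small $c_1$ gives the bound.

*Lower bound in (i).* Partition $\Lambda_n$ into boundedly many subcubes of volume at most $\rho n/(4\beta')$. At intensity $2\beta'$, with high probability each of them has fewer than $\rho n$ vertices. The expected number of vertices with a downward edge to another subcube is at most $CD_n(n)$. As in Section 8, thinning removes all of these vertices with probability at least $e^{-CD_n(n)}$.

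*Part (ii).* Let $\beta>\beta_c$ and $\vartheta=\beta\theta(\beta)$. Suppose that $\mathbb P(|\mathcal C_n^{(1)}|<\rho n)\to0$ for every $\rho<\vartheta$. Choose $\varepsilon$ with $(2^d+1)(\vartheta-\varepsilon)>2^d(\vartheta+\varepsilon)$, and $k$ with $\beta\mathbb P^0(|\mathcal C(0)|>k)<\vartheta+\varepsilon$.

Consider a cube made of $2^d$ cubes of volume $n$. With high probability, the large cube and each small one have a largest component of density at least $\vartheta-\varepsilon$. By (2.1), with high probability fewer than $2^dn(\vartheta+\varepsilon)$ vertices of the large cube lie in components of size greater than $k$. By the choice of $\varepsilon$, the largest component of the large cube then contains those of all the small cubes.

For large $n$, (Z3) yields an infinite cluster whose edges have length at most $2\sqrt d\,n^{1/d}$. Hence $\beta\ge\beta_{\rm tr}$. ∎

*Proof of Corollary 2.5.* Let $\zeta=\max(\zeta_{\rm ll},\zeta_{\rm hl},\zeta_{\rm hh},0)$. By Lemma A.1, $\pi$ decays polynomially and $F(k)\le k^{\zeta+o(1)}$. So $\Phi(k)=k^{\zeta_\star+o(1)}$. Theorems 2.1–2.3 and Lemma 2.6(iv) give (C1)–(C3) for $\beta>\beta_{\rm tr}$.

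If $\zeta=0$ and at most one of the three exponents vanishes, then $F$ is bounded by Lemma A.1, and Theorem 2.4 applies. If $\zeta>0$, it is proved in [11] that the giant obeys the law of large numbers for every $\beta>\beta_c$. Theorem 2.3(ii) then gives $\beta_{\rm tr}=\beta_c$. ∎

## Appendix. Computations

*Proof of Lemma 2.6.* (i) Take a vertex of rank $s$ at distance $r$ from $\partial\Lambda_k$. The mean number of its downward edges that leave the box is at most $\beta m_s(r)$. By isotropy, it is at least $c\,m_s(2r)$. Integrating over the vertex gives the claim. Atoms of the mark distribution change only the constant: if an atom occupies the ranks $[s_1,s_2]$, then $m_s\ge m_{s_1}/2$ on the first half of this interval.

(ii) The lower bound follows from $\varphi(r_0,s_0,s_0)>0$. Clearly $D_n(k)\le k$ and $F_n(k)\le k$. The function $D_n$ is non-decreasing. The ratios $D_n(k)/k$ and $F_n(k)/k$ are non-increasing. These facts give the remaining claims.

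(iii) Choose $j\ge k$ with $D_n(j)+F_n(j)\le2x$. By (ii), $j\le Cx^2\le n$. Let $L=\sqrt d\,n^{1/d}$. Edges longer than $L$ add at most $j\pi(L)$ to $D_n(j)$.

We may assume $0<2\pi(L)<1$, the other cases being trivial. Then $\deg_L(2\pi(L))\le1$ by monotonicity, and so $\int\deg_L(t\vee2\pi(L))\,dt\le\pi(L)$. Replacing $u$ by $u\vee2\pi(L)$ therefore gives $F(j)\le F_n(j)+3j\pi(L)$.

(iv) We have $D_n\le D$. Let $n'=n^{1+\varepsilon}$. Edges longer than $(n')^{1/d}$ contribute at most $nD(n')/n'=o(D(n))$ to $D(n)$. So $D_{n'}(n')\ge D_{n'}(n)\ge D(n)/2$ for large $n$. Let $\varepsilon\to0$. ∎

**Lemma A.1.** *For the power-law family, $\pi$ decays polynomially, and $F(k)\le k^{\zeta+o(1)}$ with $\zeta=\max(\zeta_{\rm ll},\zeta_{\rm hl},\zeta_{\rm hh},0)$. If $\zeta=0$ and at most one of the three exponents vanishes, then $F$ is bounded.*

*Proof.* The profile with $\alpha=\infty$ is dominated by the profile with any finite $\alpha$. Letting $\alpha\to\infty$, we may assume $\alpha<\infty$. Put $\gamma=1/(\tau-1)\in[0,1)$, so that $\kappa(s,t)=(s\wedge t)^{-\gamma}(s\vee t)^{-\sigma\gamma}$.

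Choose $\alpha'\in(1,\alpha]$ with $\alpha'\gamma<1$. Then $\deg_L(s)\le Cs^{-(\sigma+1)\gamma\alpha'}L^{-d(\alpha'-1)}$, so $\pi$ decays polynomially.

Let $u=k^{\zeta-1}$, and put
$$I(s)=k\int_0^1\kappa(s,t\vee u)^\alpha\,dt,\qquad\Sigma=k^{1-\alpha}\int_0^1I(s\vee u)\,ds .$$
Integrating over $z$ gives
$$G_k(u)\le C\int_0^1\big(k^{1-\alpha}I(s)\big)\wedge I(s)^{1/\alpha}\,ds .$$
The range $s\ge u$ contributes at most $C\Sigma$. For $s<u$ we have $I(s)=(u/s)^{\alpha\gamma}I(u)$. This range therefore contributes at most
$$CuI(u)^{1/\alpha}\le C(ku)^{1-1/\alpha}\Sigma^{1/\alpha}\le C(ku+\Sigma).$$
Thus $F(k)\le C(ku+\Sigma)$. Integrating over the two ranks, we find
$$\Sigma\le Ck^{2-\alpha}\max\big(1,\ u^{1-\alpha\gamma},\ u^{2-(\sigma+1)\alpha\gamma}\big),$$
with an additional factor of at most $\log^2k$ if the maximum is attained more than once.

The three resulting terms are at most $ku$, because $\zeta$ is at least $\zeta_{\rm ll}$, $\zeta_{\rm hl}$ and $\zeta_{\rm hh}\vee0$, respectively. When $\zeta=0$, their exponents in $k$ are $2-\alpha$, $1-\alpha+\alpha\gamma$ and $\alpha((\sigma+1)\gamma-1)$. These have the signs of $\zeta_{\rm ll}$, $\zeta_{\rm hl}$ and $\zeta_{\rm hh}$. So $\Sigma$ is bounded if at most one of them vanishes. ∎
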